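# A variance inequality and an $H^1$ central limit theorem for Wigner-type matrices with four moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a real symmetric random matrix with independent entries, arbitrary mean, variances of order $1/n$ and centred fourth moments of order $1/n^2$. We prove that $\operatorname{Var}\operatorname{Tr}f(W)\le C\int |f'|^2$ whenever $f'$ is supported in a unit interval. The entries may be discrete. We deduce a central limit theorem with explicit covariance for all $H^1$ test functions, in particular all Lipschitz ones, and all variance profiles of order $1/n$. This extends the theorem of Wang and Yao on block-Wigner-type matrices, and it is new even for Wigner matrices. The proof uses no local law.

## 1. Results

Let $W=(w_{ij})$ be a real symmetric $n\times n$ matrix whose entries on and above the diagonal are independent. Assume that, for constants $a,b>0$,
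$$\operatorname{Var}w_{ij}\ge \frac an\quad(i\ne j),\qquad \mathbb E(w_{ij}-\mathbb Ew_{ij})^4\le \frac b{n^2}\quad(\text{all } i,j).\tag{A}$$
The positive constants $c,C$ depend only on $a,b$.

Let $\mathcal H$ be the space of real, locally absolutely continuous functions with
$$\|f\|_*:=\sum_{k\in\mathbb Z}\|f'\|_{L^2[k,k+1]}<\infty .$$
It contains every compactly supported function in the Sobolev space $H^1(\mathbb R)$.

**Theorem 1.** *Under (A), for every $n$ and every $f\in\mathcal H$,*
$$\operatorname{Var}\operatorname{Tr}f(W)\le C\|f\|_*^2 .$$

Nothing is assumed about $\mathbb EW$. The lower bound in (A) cannot be dropped. Indeed, let $W$ be diagonal with independent symmetric entries $\pm n^{-1/2}$, and let $f'=1_{[-n^{-1/2},n^{-1/2}]}$. Then the variance is $1$, while $\|f\|_*\to0$.

For the central limit theorem, let $H=H_n=(h_{ij})$ satisfy (A), $\mathbb EH=0$, and the Lindeberg condition
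$$\sum_{i,j}\mathbb E\,h_{ij}^4\,1\{|h_{ij}|>\varepsilon\}\to0\quad\text{for every }\varepsilon>0.\tag{L}$$
For $i\ne j$ put $S_{ij}=\mathbb Eh_{ij}^2$ and $\kappa_{ij}=\mathbb Eh_{ij}^4-3S_{ij}^2$. Choose any $S_{ii}\in[a/n,\sqrt b/n]$.

By [AEK, Theorem 2.1], the quadratic vector equation
$$-1/m_i(z)=z+(Sm(z))_i,\qquad z\in\mathbb C_+,\tag{1}$$
has a unique solution in $\mathbb C_+^n$, and each $m_i$ is the Stieltjes transform of a compactly supported probability measure $\mu_i$. Put $\mu=\frac1n\sum_i\mu_i$ and $m(\bar z)=\overline{m(z)}$. Taking imaginary parts in (1) gives
$$\operatorname{Im}m_i=|m_i|^2\big(\operatorname{Im}z+(S\operatorname{Im}m)_i\big).\tag{2}$$
Hence $\frac1n\sum_i|m_i|^2\le1/a$. So each $m_i$ is bounded, and $\mu$ has a density bounded by $C$.

For a word $\mathbf i=(i_1,\dots,i_p)\in[n]^p$, $p\ge1$, define $m_{\mathbf i}=m_{i_1}\cdots m_{i_p}$ and
$$f[\mathbf i]=\frac1\pi\int f'(x)\operatorname{Im}m_{\mathbf i}(x+\mathrm i0)\,dx,\qquad
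\omega_{\mathbf i}=\begin{cases}\mathbb Eh_{i_1i_1}^2,&p=1,\\ \frac12\operatorname{Var}(h_{i_1i_2}^2),&p=2,\\ \frac2p\,S_{i_1i_2}S_{i_2i_3}\cdots S_{i_pi_1},&p\ge3.\end{cases}$$
The covariance form and the bias are
$$V_n(f,g)=\sum_{\mathbf i}\omega_{\mathbf i}\,f[\mathbf i]\,g[\mathbf i],$$
$$\beta_n(z)=\sum_k m_km_k'\Big(\mathbb Eh_{kk}^2-2S_{kk}+\sum_{j\ne k}\kappa_{kj}m_j^2+\big[S(1-m^2S)^{-1}\big]_{kk}\Big),$$
where $m^2=\operatorname{diag}(m_k(z)^2)$.

**Theorem 2.** *Assume (A), (L) and $\mathbb EH=0$. Put $X_n(f)=\operatorname{Tr}f(H)-\mathbb E\operatorname{Tr}f(H)$.*

*(a) For every $f\in\mathcal H$ we have $V_n(f,f)\le C\|f\|_*^2$. Moreover, for every $t\in\mathbb R$,*
$$\mathbb EX_n(f)^2-V_n(f,f)\to0,\qquad \mathbb Ee^{\mathrm itX_n(f)}-e^{-t^2V_n(f,f)/2}\to0 .$$

*(b) For every real $f\in C_c^\infty(\mathbb R)$,*
$$\mathbb E\operatorname{Tr}f(H)=n\int f\,d\mu+\lim_{y\downarrow0}\frac1\pi\int f(x)\operatorname{Im}\beta_n(x+\mathrm iy)\,dx+o(1).$$

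*(c) There is $R=R(b)$ with $\mathbb P(\|H\|>R)\to0$.*

Since $X_n$ is linear in $f$, part (a) gives joint Gaussian limits whenever the numbers $V_n(f_k,f_l)$ converge. By (c), the Gaussian approximation holds for every $f\in H^1_{\rm loc}(\mathbb R)$, provided $f$ is cut off outside $[-R,R]$ in the centring.

**Corollary 3.** *Consider a stochastic block model with adjacency matrix $(A_{ij})$, with $K=K_n$ communities of arbitrary sizes $n_k\ge2$, and with edge probabilities $p_{ij}\in[\varepsilon,1-\varepsilon]$. Let $\hat p_{ij}$ be the empirical block edge densities. Let $H$ and $\hat H$ have zero diagonal and off-diagonal entries $(A_{ij}-p_{ij})/\sqrt n$ and $(A_{ij}-\hat p_{ij})/\sqrt n$.*

*Then Theorem 2 applies to $H$, whatever $K$ is. If $K=o(n^{1/3})$, then $\mathbb E|\operatorname{Tr}f(\hat H)-\operatorname{Tr}f(H)|\to0$ for every Lipschitz $f$.*

### Previous results

Wang and Yao [WY] proved the CLT, with explicit mean and covariance, for a fixed number of blocks, entries with all moments, and analytic $f$. They proved the conclusion about $\hat H$ for fixed $K$ and analytic $f$. Their setting is the case $S_{ij}=Q^{(2)}_{\sigma(i)\sigma(j)}/n$ of Theorem 2. There $\mu$ does not depend on $n$, and $V_n,\beta_n$ converge.

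For other variance profiles, the following results are known.

- Anderson and Zeitouni [AZ] treat continuous profiles and polynomial $f$. They reach $C^1$ functions when the entries satisfy a Poincaré inequality, which excludes Bernoulli entries.
- Chatterjee [Ch] and Adhikari, Jana and Saha [AJS] treat entries that are smooth functions of Gaussians, without identifying the variance.
- Landon, Lopatto and Sosoe [LLS] treat smooth $f$. Riabov [R] treats $C^2$ functions on mesoscopic scales, including edges and cusps. Both assume all moments and further conditions on the profile or on the solution of (1).
- Zhu and Zhu [ZZ] treat polynomial $f$ for random graphs with a graphon limit, including sparse graphs.

For Wigner matrices, Johansson's conjecture [J] suggests that the regularity threshold is $H^{1/2}$.

- Under four moments and (L), the best known class is $H^{3/2+\varepsilon}$, due to Shcherbina [Sh].
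- For general entry laws with light tails, the best known class is $H^{1+\varepsilon}$, due to Sosoe and Wong [SW] in the Hermitian case.
- Lower regularity is known under further assumptions. Landon and Sosoe [LS] reach $H^{1/2+\varepsilon}$ for entries with smooth densities and $f$ supported in the bulk. They also announce, without proof, some Hölder results for discrete Wigner matrices. Hölder results under moment matching or with a Gaussian component are in [SW].

### What is new

Neither $H^{3/2+\varepsilon}$ nor $H^{1+\varepsilon}$ contains all compactly supported $C^1$ functions. Theorems 1 and 2(a) reach the endpoint $H^1$. They do so on the whole spectrum, with four moments, for arbitrary entry laws, and with no structure or convergence assumed for the profile beyond (A). Theorem 1 is non-asymptotic and allows any deterministic deformation.

We do not reach $H^{1/2}$ and do not treat sparse matrices. The explicit centring in Theorem 2(b) is proved only for smooth $f$.

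The main idea is to smooth the eigenvalue counting function at a scale that is itself a smooth function of the matrix. At this scale the smoothing error is bounded deterministically, and a small-ball estimate suffices to control the resolvent.

Several other ingredients are borrowed. Bounding resolvent entries through lower bounds on quadratic forms goes back to [ESY], and the comparison between scales is used in [CMS]. Section 4 uses the martingale method of [BY], the density argument of [Sh], and a stability argument in the spirit of [HT].

## 2. Three general lemmas

Put $E^{ij}=e_ie_j^T+e_je_i^T$ for $i\neq j$, and $E^{ii}=e_ie_i^T$. Write $P_r(y)=r/(y^2+r^2)$. For the Efron–Stein, Gaussian concentration and Talagrand inequalities, see [BLM].

**Lemma 4.** *Let $F$ be a bounded function of a symmetric matrix. Suppose that*
$$|F(W+tE^{ij})-F(W)-t\operatorname{Tr}(E^{ij}\Psi)|\le t^2R_{ij}\quad\text{for all }t\in\mathbb R,\ i\le j,$$
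*where the matrix $\Psi$ and the numbers $R_{ij}$ are functions of $W$. Then, under (A),*
$$\operatorname{Var}F(W)\le C\,\mathbb E\Big(\frac1n\|\Psi\|_F^2+\frac1{n^2}\sum_{i\le j}R_{ij}^2\Big).$$

*Proof.* Let $h=w_{ij}-\mathbb Ew_{ij}$ and let $h'$ be an independent copy. Let $\Delta_{ij}$ be the change in $F$ when $h$ is replaced by $h'$. By Efron–Stein and the symmetry between $h$ and $h'$,
$$\operatorname{Var}F\le\sum_{i\le j}\mathbb E|\Delta_{ij}|^2\,1\{|h|\le|h'|\}.$$
On this event $t=h'-h$ satisfies $|t|\le2|h'|$, and $h'$ is independent of $W$. Now apply the hypothesis and (A). ∎

The next lemma is a variant of the small-ball estimates in [RV].

**Lemma 5.** *Let $\xi$ have independent coordinates with arbitrary means, variances at least $a$, and centred fourth moments at most $b$. There is $c_0=c_0(a,b)\in(0,1)$ such that, for every real symmetric matrix $0\le B\le 1$,*
$$\mathbb P(\xi^TB\xi<c_0\operatorname{Tr}B)\le Ce^{-c_0\operatorname{Tr}B}.$$

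*Proof.* By symmetrization, $|\mathbb Ee^{\mathrm iu\xi_j}|^2\le1-au^2+Cu^4$. So for a small $s=s(a,b)>0$,
$$|\mathbb Ee^{\mathrm isu\xi_j}|\le e^{-c\tau(u)^2}\quad(u\in\mathbb R),\qquad \tau(u):=\min\{|u|,(2-|u|)_+\}.$$
Let $\zeta$ be an independent standard Gaussian vector, and put $T=\big(\sum_j\tau((B^{1/2}\zeta)_j)^2\big)^{1/2}$. Then
$$\mathbb Ee^{-s^2\xi^TB\xi/2}=\mathbb Ee^{\mathrm is\langle B^{1/2}\zeta,\xi\rangle}\le\mathbb Ee^{-cT^2}.$$
Since $B_{jj}\le1$, we have $\mathbb ET^2\ge c\operatorname{Tr}B$. Also $T$ is a $1$-Lipschitz function of $\zeta$. Hence $(\mathbb ET)^2\ge c\operatorname{Tr}B-1$ and $\mathbb P(T\le \mathbb ET/2)\le e^{-(\mathbb ET)^2/8}$. Thus $\mathbb Ee^{-cT^2}\le Ce^{-c'\operatorname{Tr}B}$, and Markov's inequality finishes the proof. ∎

**Lemma 6.** *Let $\lambda_1,\dots,\lambda_n\in\mathbb R$. Let $r(x)>0$ and $\varphi(x)\ge0$ be measurable, and put $\rho(x)=\frac1n\sum_\alpha P_{r(x)}(\lambda_\alpha-x)$. Then*
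$$\frac1n\sum_\alpha\Big(\int\varphi(x)P_{r(x)}(\lambda_\alpha-x)\,dx\Big)^2\le C\|\varphi\|_2\|\varphi\rho\|_2 .$$

*Proof.* This is a $TT^*$ argument. Suppose $r(x)\ge r(y)$, and put $p=P_{r(x)}(\lambda-x)$ and $p'=P_{r(y)}(\lambda-y)$. We claim that
$$\min(p,p')\le8P_{r(x)}(x-y).$$
If $|x-y|\le r(x)$, this follows from $p\le1/r(x)$. Otherwise it follows because one of $|\lambda-x|$, $|\lambda-y|$ is at least $|x-y|/2$.

Expand the square, and use symmetry together with $pp'\le\min(p,p')(p+p')$. The left side is at most
$$16\iint\varphi(x)\varphi(y)P_{r(x)}(x-y)\big(\rho(x)+\rho(y)\big)\,dx\,dy\le C\int\big(\varphi\rho\,\mathcal M\varphi+\varphi\,\mathcal M(\varphi\rho)\big).$$
Here $\mathcal M$ is the Hardy–Littlewood maximal operator, which is bounded on $L^2$. ∎

## 3. Proof of Theorem 1

By Minkowski's inequality we may assume that $g=f'$ is supported in an interval $I$ of length one. We must show that $\operatorname{Var}\operatorname{Tr}f(W)\le C\|g\|_2^2$.

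### 3.1 An adaptive scale

Let $\lambda_\alpha$ be the eigenvalues of $W$. For $x\in I$ and $r>0$, put $y_\alpha=(\lambda_\alpha-x)/r$ and
$$N(x,r)=\sum_\alpha\frac1{1+y_\alpha^2},\qquad L(x,r)=\sum_\alpha v(y_\alpha),\qquad U(x,r)=\sum_\alpha u(y_\alpha),$$
where
$$v(y)=\log\frac{4+y^2}{1+y^2},\qquad u(y)=\frac1\pi\Big(2\arctan y-\arctan\frac y2\Big).$$
We often omit $x$. Both $N$ and $L$ increase with $r$. We have $N\le L\le3N$, and $N(sr)\le s^2N(r)$ for $s\ge1$. Since $u'(y)=6/(\pi(1+y^2)(4+y^2))$,
$$|u(y)-\tfrac12\operatorname{sgn}y|+|u'(y)|+|yu'(y)|+|y^2u''(y)|+|v'(y)|\le \frac C{1+y^2}.\tag{3}$$

Fix $\delta=c_0/76$. Define a scale $\eta=\eta(x,W)\in(0,1]$ and a probability measure $\nu$ on $(0,1]$ by
$$\eta^3=\int_0^13r^2e^{-\delta L(r)}\,dr,\qquad \nu(dr)=\eta^{-3}\,3r^2e^{-\delta L(r)}\,dr .$$
Since $L$ is increasing, for $0<r\le1$ we have
$$(r/\eta)^3e^{-\delta L(r)}\le1,\qquad\text{and hence}\qquad r/\eta\le e^{\delta N(r)}.\tag{4}$$
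Set
$$\Lambda(x)=1+N(x,\eta),\qquad \Phi_x(W)=U(x,\eta),\qquad F(W)=\int_I g(x)\Phi_x(W)\,dx .$$

**Lemma 7.** *For every symmetric matrix $W$, $\int_I\Lambda^4\,dx\le C$.*

*Proof.* Let $\bar\eta(x)=\max_{0<r\le1}r(1+N(x,r))^{-5}$, attained at $r=r(x)$. For $r\le1$,
$$e^{-\delta L(r)}\le C(1+N(r))^{-20}\le C(\bar\eta/r)^4 .$$
Splitting the integral that defines $\eta$ at $\bar\eta$ gives $\eta\le C\bar\eta$. So it suffices to bound $\int_IN(x,\bar\eta(x))^4dx$.

For $M=1,2,4,\dots$ let $I_M=\{x\in I:M\le1+N(x,r(x))<2M\}$. The Vitali covering lemma gives points $x_k\in I_M$, with radii $r_k=r(x_k)$, such that:

- the intervals $[x_k-r_k,x_k+r_k]$ are disjoint, so $\sum_k r_k\le3/2$;
- every $x\in I_M$ has some $k$ with $|x-x_k|\le3r_k$ and $r(x)\le2r_k$.

For $x\in I_M$ we have $N(x,\bar\eta(x))\le 2M$ and $\bar\eta(x)\le r(x)M^{-5}$. Hence
$$N(x,\bar\eta(x))^4\le(2M)^3\sum_k1\{|x-x_k|\le3r_k\}\,N(x,2r_kM^{-5}).\tag{5}$$

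For $s\le2r_k$,
$$\int_{|x-x_k|\le3r_k}N(x,s)\,dx\le Cs\,N(x_k,r_k)\le CsM.$$
Indeed, an eigenvalue at distance $d\le6r_k$ from $x_k$ contributes at most $\pi s$ to the integral. One at distance $d>6r_k$ contributes at most $48sr_k^2/d^2$.

So the right side of (5) has integral at most $C/M$. Sum over $M$. ∎

We have $f(\lambda)=\text{const}+\frac12\int g(x)\operatorname{sgn}(\lambda-x)\,dx$. By (3) and Lemma 7, there is a constant independent of $W$ such that
$$|\operatorname{Tr}f(W)-\text{const}-F(W)|\le C\int|g|\Lambda\le C\|g\|_2.\tag{6}$$
It remains to bound $\operatorname{Var}F$.

### 3.2 Changing one entry

Write $G(r)=(W-x-\mathrm ir)^{-1}$ and
$$\theta_{ij}(r)=|G_{ij}(r)|+|G_{ii}(r)G_{jj}(r)|^{1/2},\qquad \Theta_{ij}(x)=\theta_{ij}(\eta)^2+\int_{r\ge\eta}\theta_{ij}(r)^2\,\nu(dr).$$
The Ward identity $r\|Ge_i\|^2=\operatorname{Im}G_{ii}$ gives
$$r|\partial_rG_{ij}|=r|(G^2)_{ij}|\le|G_{ii}G_{jj}|^{1/2}.\tag{7}$$
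Integrate this first for $i=j$, and then for general $i,j$. This yields
$$\theta_{ij}(r')\le2\max(r/r',r'/r)\,\theta_{ij}(r).\tag{8}$$
In particular $\int_0^\eta\theta_{ij}^2\,d\nu\le12\,\theta_{ij}(\eta)^2$, and so $\int\theta_{ij}^2\,d\nu\le C\Theta_{ij}$.

**Lemma 8.** *For every $W$ and $x$ there is a real function $\psi_x$ with*
$$|\psi_x(\lambda)|\le CP_\eta(\lambda-x)+CN(\eta)\int P_r(\lambda-x)\,\nu(dr)\tag{9}$$
*such that, for all $i,j$ and all $t\in\mathbb R$,*
$$\big|\Phi_x(W+tE^{ij})-\Phi_x(W)-t\operatorname{Tr}\big(E^{ij}\psi_x(W)\big)\big|\le Ct^2\Lambda(x)\Theta_{ij}(x).$$

*Proof.* Drop the indices $i,j$ from $\theta$ and $\Theta$, and put $W_t=W+tE^{ij}$. Write $\Delta X=X(W_t)-X(W)$, and let $\dot X$ be the derivative at $t=0$.

*Step 1: a fixed scale.* For $X=U(r)$ or $X=L(r)$, we claim that
$$|\dot X|\le C\theta(r),\qquad|\Delta X-t\dot X|\le Ct^2\theta(r)^2,\qquad|\Delta X|\le C\min\{1,|t|\theta(r)\}.\tag{10}$$
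Put $\ell(r)=\operatorname{Tr}\log(W-x-\mathrm ir)$. Then
$$U(r)=\tfrac n2+\tfrac1\pi\operatorname{Im}\big(2\ell(r)-\ell(2r)\big),\qquad L(r)=2\operatorname{Re}\big(\ell(2r)-\ell(r)\big).$$
The first bound in (10) follows from $\dot\ell=\operatorname{Tr}E^{ij}G$ and (8).

We have $e^{\Delta\ell}=(1+tG_{ij})^2-t^2G_{ii}G_{jj}$ for $i\ne j$, and $e^{\Delta\ell}=1+tG_{ii}$ for $i=j$. Suppose $|t|\theta(r)\le1/20$. Then this expression stays within $1/2$ of $1$ along the segment from $0$ to $t$, at both scales $r$ and $2r$. Expanding the logarithm gives (10).

Suppose instead that $|t|\theta(r)>1/20$. Eigenvalue interlacing gives $|\Delta X|\le C$, because $E^{ij}$ has rank at most two and $u,v$ have bounded variation. This again implies (10).

*Step 2: the change of scale.* Put $\zeta=\log\eta$. Then
$$\Delta\zeta=\tfrac13\log\int e^{-\delta\Delta L(r)}\,\nu(dr),\qquad\dot\zeta=-\tfrac\delta3\int\dot L\,d\nu .$$
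By (10), the integrand lies in $[c,C]$ and equals $1-\delta t\dot L(r)+O(t^2\theta(r)^2)$. It also equals $1+O(|t|\theta(r))$. Therefore
$$|\Delta\zeta|\le C\min\{1,|t|\Theta^{1/2}\},\qquad|\Delta\zeta-t\dot\zeta|\le Ct^2\Theta .$$

*Step 3: composition.* The new scale $\eta_t=\eta e^{\Delta\zeta}$ is comparable to $\eta$. Let $U$ refer to $W$ and $U_t$ to $W_t$. Then
$$\Delta\Phi_x=[U_t(\eta_t)-U(\eta_t)]+[U(\eta_t)-U(\eta)].$$
By (7) and (8), $|r\partial_r\dot U(r)|\le C\theta(r)$. So (8), (10) and Step 2 show that the first bracket is
$$t\dot U(\eta_t)+O(t^2\Theta)=t\dot U(\eta)+O(t^2\Theta).$$
By (3), $|(r\partial_r)^kU(r)|\le CN(r)$ for $k=1,2$. So the second bracket is $t\,\eta U'(\eta)\dot\zeta+O(t^2N(\eta)\Theta)$, where $U'=\partial_rU$.

The lemma follows with
$$\psi_x(\lambda)=\frac1\eta u'\Big(\frac{\lambda-x}\eta\Big)-\frac\delta3\,\eta U'(\eta)\int\frac1rv'\Big(\frac{\lambda-x}r\Big)\nu(dr),$$
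which satisfies (9) by (3). ∎

### 3.3 The resolvent above the adaptive scale

Write $[\,\cdot\,]_p$ for the $\ell^p$ norm with respect to the uniform probability measure on indices $i$, or on pairs $(i,j)$. Define
$$Y(x)=1+\sup_{r\ge\eta}\,[G_{ii}(r)]_{19/10}.$$

**Lemma 9.** *Under (A), $\mathbb EY(x)^{38}\le C$ for almost every $x$.*

*Proof.* Let $W^{(i)}$ be the minor without row and column $i$. Let $w$ be the $i$-th column of $W$ without its diagonal entry. For all but countably many $x$, almost surely $x$ is not an eigenvalue of any $W^{(i)}$. Fix such an $x$.

Put $Q_i(r)=-1/G_{ii}(r)$. The Schur complement formula gives
$$\operatorname{Im}Q_i(r)=r+\frac{w^TB_rw}{r},\qquad B_r=r^2\big((W^{(i)}-x)^2+r^2\big)^{-1}.$$
We use three facts.

- The matrices $B_r$ increase with $r$ and satisfy $0\le B_r\le1$. Their trace increases continuously from $0$ to $n-1$.
- The function $\operatorname{Im}Q_i(r)/r$ decreases with $r$.
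- We have $|N(r)-\operatorname{Tr}B_r|\le r|(G^2)_{ii}/G_{ii}|\le1$.

For integers $1\le k<n-1$, define $r_k$ by $\operatorname{Tr}B_{r_k}=k$. Call $k$ *bad* if $w^TB_{r_k}w<c_0k/n$. Let $k_i$ be the largest bad $k$, or $0$ if there is none. The matrix $B_{r_k}$ is independent of $w$. So Lemma 5 and a union bound give $\mathbb P(k_i\ge k)\le Ce^{-c_0k}$. By the choice of $\delta$,
$$\Gamma_i:=e^{\delta(k_i+3)}\quad\text{satisfies}\quad\mathbb E\Gamma_i^{38}\le C .$$

We claim that
$$\operatorname{Im}Q_i(s)\ge\frac{c_0N(s)}{3ns}\quad\text{whenever }s\ge1\text{ or }N(s)\ge k_i+3.\tag{11}$$
For $s\ge1$ this follows from $\operatorname{Im}Q_i(s)\ge s$ and $N\le n$. In the other case, $k=\lfloor\operatorname{Tr}B_s\rfloor$ satisfies $k_i<k<n-1$ and $k\ge N(s)/3$. Hence $w^TB_sw\ge w^TB_{r_k}w\ge c_0k/n$, which proves (11).

Now take any $r\ge\eta$ and put $s=\Gamma_ir$. If $s<1$, then (4) gives $N(s)\ge k_i+3$. So (11) always applies at $s$, and
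$$\operatorname{Im}Q_i(r)\ge\Gamma_i^{-1}\operatorname{Im}Q_i(s)\ge c\,\Gamma_i^{-2}\frac{N(r)}{nr}.$$
We have $|G_{ii}|^2=\operatorname{Im}G_{ii}/\operatorname{Im}Q_i$ and $\frac1n\sum_i\operatorname{Im}G_{ii}=N(r)/(nr)$. It follows that $[G_{ii}(r)/\Gamma_i]_2\le C$. Since $\frac12+\frac1{38}=\frac{10}{19}$, Hölder's inequality gives $Y\le C[\Gamma_i]_{38}$. ∎

**Lemma 10.** *For every $W$ and $x$,*
$$\frac{N(r)}{nr}\le Y\quad(r\ge\eta),\qquad\frac1{n\eta}\le CY,\qquad[\Theta_{ij}]_{15/8}\le CY^2 .$$
*Moreover $\int_I\Theta_{ij}^{1/4}dx\le C$ for every $W$ and all $i,j$.*

*Proof.* The first bound holds because $N(r)/(nr)=\frac1n\sum_i\operatorname{Im}G_{ii}(r)$.

For the second, put $s=e^\delta\eta$. Either $s>1$, or $N(s)\ge1$ by (4). In both cases $1/(ns)\le Y$.

For the third, let $r\ge\eta$. By (7), $[r(G^2)_{ij}]_{19/5}\le Y$. By the first two bounds,
$$[r(G^2)_{ij}]_2^2\le\frac{N(r)}{(nr)^2}\le CY^2\,\frac\eta r .$$
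Since $2<15/4<19/5$, interpolation gives $[r(G^2)_{ij}]_{15/4}\le CY(\eta/r)^{\vartheta}$ for an absolute constant $\vartheta>0$. The identity $G(r)=-\mathrm i\int_r^\infty G(s)^2ds$ then gives $[G_{ij}(r)]_{15/4}\le CY$. Also
$$\big[\,|G_{ii}G_{jj}|^{1/2}\big]_{15/4}=[G_{ii}]_{15/8}\le Y.$$
So $[\theta_{ij}(r)^2]_{15/8}\le CY^2$ for all $r\ge\eta$. Minkowski's inequality gives the third bound.

Finally, $G_{ij}$ is the Cauchy transform of a signed measure of total variation at most one. The classical weak $(1,1)$ bounds for the maximal Poisson and conjugate Poisson integrals give
$$\big|\{x:\sup_{r>0}|G_{ij}(r)|>s\}\big|\le C/s .$$
Hence $\int_I\sup_r\theta_{ij}(r)^{1/2}dx\le C$. Since $\Theta_{ij}\le2\sup_r\theta_{ij}(r)^2$, the last claim follows. ∎

### 3.4 Conclusion

By Lemma 8, Lemma 4 applies to $F$ with
$$\Psi=\psi(W),\qquad \psi=\int g(x)\psi_x\,dx,\qquad R_{ij}=C\int|g|\Lambda\Theta_{ij}\,dx .$$

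*The remainder.* By Cauchy–Schwarz and Lemmas 7 and 10,
$$R_{ij}^2\le C\Big(\int g^2\Theta_{ij}^{15/8}\Big)\Big(\int_I\Lambda^4\Big)^{1/2}\Big(\int_I\Theta_{ij}^{1/4}\Big)^{1/2}\le C\int g^2\Theta_{ij}^{15/8}.$$
Lemmas 9 and 10 now give
$$\frac1{n^2}\sum_{i,j}\mathbb ER_{ij}^2\le C\int g^2\,\mathbb EY^{15/4}\le C\|g\|_2^2.\tag{12}$$

*The linear term.* Substitute $r=s\eta$ in (9). For $s\le1$ we have $P_{s\eta}\le P_\eta/s$ and $L(s\eta)\ge s^2N(\eta)$. So this range contributes at most
$$CP_\eta\,N(\eta)\int_0^1se^{-\delta s^2N(\eta)}ds\le CP_\eta .$$
Therefore
$$|\psi_x(\lambda)|\le CP_\eta(\lambda-x)+C\int_1^\infty q_s(x)P_{s\eta}(\lambda-x)\frac{ds}s,\qquad q_s:=N(\eta)\,s^3e^{-\delta L(s\eta)}1\{s\eta\le1\}.$$

When $s\eta\le1$, the factor $s^3e^{-\delta L(s\eta)}$ is at most $1$ by (4). It is therefore at most its own twelfth root. This gives $q_s\le s^{1/4}N(s\eta)e^{-\delta N(s\eta)/12}$ for $s\ge1$. Using $1/(n\eta)\le CY$, we obtain
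$$q_s\le Cs^{1/4},\qquad q_s\,\frac{N(s\eta)}{ns\eta}\le Cs^{-3/4}\,Y.$$

Apply Lemma 6 with $(\varphi,r)=(|g|,\eta)$ and with $(\varphi,r)=(|g|q_s,s\eta)$. In that lemma $\rho=N(r)/(nr)$. By Minkowski's inequality,
$$\Big(\frac1n\operatorname{Tr}\psi(W)^2\Big)^{1/2}\le C\big(\|g\|_2\|gY\|_2\big)^{1/2}\Big(1+\int_1^\infty s^{-1/4}\frac{ds}s\Big).$$
So Lemma 9 gives $\frac1n\mathbb E\|\Psi\|_F^2\le C\|g\|_2^2$.

Together with (12) and Lemma 4, this shows $\operatorname{Var}F\le C\|g\|_2^2$. By (6), Theorem 1 follows. ∎

## 4. Proof of Theorem 2

Let $z,w\in\mathbb C\setminus\mathbb R$ and $y=\min(|\operatorname{Im}z|,|\operatorname{Im}w|)$. When only $z$ appears, take $w=z$. In this section the constants in $O(\cdot)$ are at most $C(1+1/y)^C$, uniformly in all indices. The symbols $O_2$ and $o_2$ denote bounds in $L^2(\mathbb P)$.

Put $D=\operatorname{diag}(D_i)$ with $D_i=m_i(z)m_i(w)$. A subscript $J\subset[n]$ denotes restriction to the indices in $J$.

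### 4.1 Stability

**Lemma 11.** *(i) For every $J$, the matrix $1-D_JS_J$ is invertible, and its inverse has norm $O(1)$ on $\ell^\infty$.*

*(ii) Let $z\in\mathbb C_+$. If $\gamma\in\mathbb C_+^n$ satisfies $|\gamma_i|\le1/y$ and $-1/\gamma=z+S\gamma+\epsilon$, then $\|\gamma-m\|_\infty\le4y^{-2}\|\epsilon\|_\infty$.*

*Proof.* Suppose that nonzero numbers $d_i$, weights $0<v_i\le1/y$ and a number $s>0$ satisfy $|d_i|(s+(Sv)_i)\le v_i$. Then
$$\xi=d_J(S_J\xi+\epsilon)\quad\Longrightarrow\quad\|\xi\|_\infty\le\|\epsilon\|_\infty/(sy).\tag{13}$$
To see this, let $M=\max_i|\xi_i|/v_i$ be attained at $i$. Then
$$M|d_i|\big(s+(Sv)_i\big)\le|\xi_i|\le|d_i|\big(M(Sv)_i+|\epsilon_i|\big),$$
so $M\le\|\epsilon\|_\infty/s$.

For (i), take $d=D$, $v_i=|\operatorname{Im}m_i(z)\operatorname{Im}m_i(w)|^{1/2}$ and $s=y$. The hypothesis follows from (2) and Cauchy–Schwarz. So $1-D_JS_J$ is invertible and $(1-D_JS_J)^{-1}D_J$ has norm at most $y^{-2}$. Now use $(1-D_JS_J)^{-1}=1+(1-D_JS_J)^{-1}D_JS_J$.

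For (ii), the bound is trivial if $\|\epsilon\|_\infty>y/2$. Otherwise take $d_i=\gamma_im_i$, $v_i=(\operatorname{Im}\gamma_i\operatorname{Im}m_i)^{1/2}$ and $s=y/2$. The hypothesis holds for the same reason, and (13) applies to $\xi=\gamma-m$. ∎

### 4.2 Resolvent estimates

Now let $G=(H-z)^{-1}$. Let $G^{(k)}$ be the resolvent of the minor $H^{(k)}$, padded with zeros. Let $h_k$ be the $k$-th column of $H$. We use the standard identities
$$G^{(k)}_{ij}=G_{ij}-\frac{G_{ik}G_{kj}}{G_{kk}},\qquad G_{kj}=-G_{kk}(G^{(k)}h_k)_j\quad(j\ne k).\tag{14}$$
In particular, $G-G^{(k)}$ has rank one and norm $O(1)$. Put
$$Q_k=-\frac1{G_{kk}}=z-h_{kk}+h_k^TG^{(k)}h_k,\qquad\bar Q_k=z+\sum_jS_{kj}G^{(k)}_{jj},\qquad Z_k=Q_k-\bar Q_k .$$
Given $H^{(k)}$, the variable $Z_k$ is centred and has variance $O(1/n)$.

**Lemma 12.** *We have*
$$\bar Q_k+1/m_k=O_2(n^{-1}),\qquad G_{kk}-m_k=O_2(n^{-1/2}),\qquad\mathbb EG_{kk}-m_k=O(n^{-1}).$$
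*Moreover, for fixed $z$ there is a splitting $Z_k=Z_k^\flat+Z_k^\sharp$ with*
$$\sum_k\mathbb E|Z_k^\flat|^4+\sum_k\mathbb E|Z_k^\sharp|^2\to0.\tag{15}$$

*Proof.* Let $A$ be deterministic with $\|A\|\le C$. Adding $tE^{ij}$ to $H$ changes $\operatorname{Tr}AG$ by $-t\operatorname{Tr}(E^{ij}GAG)+O(t^2)$. So Lemma 4 gives $\operatorname{Var}\operatorname{Tr}AG=O(1)$.

Put $\gamma_k=\mathbb EG_{kk}$. It follows that $\bar Q_k=z+(S\gamma)_k+O_2(1/n)$. Now take expectations in
$$G_{kk}=-1/\bar Q_k+Z_k/\bar Q_k^2+O(|Z_k|^2).$$
This gives $\gamma_k=\tilde\gamma_k+O(1/n)$, where $\tilde\gamma=-1/(z+S\gamma)$. Apply Lemma 11(ii) to $\tilde\gamma$, with $\epsilon=S(\gamma-\tilde\gamma)$. We get $\gamma-m=O(1/n)$, and hence the estimate on $\bar Q_k$. The estimate on $G_{kk}$ follows from
$$G_{kk}-m_k=m_kG_{kk}\,(Q_k+1/m_k).\tag{16}$$

By (L), we can choose $\varepsilon_n\to0$ such that
$$\varepsilon_n^{-4}\sum_{i,j}\mathbb Eh_{ij}^41\{|h_{ij}|>\varepsilon_n\}\to0.\tag{17}$$
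Let $Z_k^\sharp$ be $\sum_jG^{(k)}_{jj}h_{kj}^21\{|h_{kj}|>\varepsilon_n\}$ minus its conditional mean given $H^{(k)}$. Then $\sum_k\mathbb E|Z_k^\sharp|^2\to0$.

The rest, $Z_k^\flat$, has three parts. The term $-h_{kk}$ has fourth moment $O(n^{-2})$. By the Burkholder and Rosenthal inequalities, the off-diagonal quadratic form has fourth moment at most $Cn^{-4}\mathbb E\|G^{(k)}\|_F^4=O(n^{-2})$. The centred truncated diagonal sum has fourth moment $O(n^{-2}+\varepsilon_n^4/n)$. This proves (15). ∎

Fix $k$ and $J\subset[n]\setminus\{k\}$. Let $\tilde H$ be obtained from $H$ by independently resampling all entries outside $(J\cup\{k\})^2$. Tilded quantities refer to $\tilde H$ and the spectral parameter $w$. Put
$$A=\operatorname{diag}\big(nS_{kj}1\{j\in J\}\big),\qquad\tau_{k,J}=S_{kJ}(1-D_JS_J)^{-1}D_JS_{Jk}.$$

**Lemma 13.** *We have*
$$n^{-2}\operatorname{Tr}AG^{(k)}A\tilde G^{(k)}=\tau_{k,J}+O_2(n^{-3/2}),\tag{18}$$
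$$\mathbb E\big[Z_k\tilde Z_k\,\big|\,H^{(k)},\tilde H^{(k)}\big]=\mathbb Eh_{kk}^2+\sum_{j\in J}\kappa_{kj}D_j+2\tau_{k,J}+O_2(n^{-3/2}).\tag{19}$$

*Proof.* For $i\in J$ put $T_i=(GA\tilde G)_{ii}$, which is $O(1)$. By (14),
$$T_i=G_{ii}\tilde G_{ii}\big(A_{ii}+h_i^TG^{(i)}A\tilde G^{(i)}\tilde h_i\big).$$
Given the two minors without index $i$, the bilinear form has variance $O(1/n)$. Its conditional mean is
$$\sum_{l\in J\cup\{k\}}S_{il}(G^{(i)}A\tilde G^{(i)})_{ll}=\sum_{l\in J}S_{il}T_l+O(1/n),$$
because $G^{(i)}A\tilde G^{(i)}-GA\tilde G$ has trace norm $O(1)$.

By Lemma 12, therefore, $T_i=D_i(A_{ii}+(S_JT)_i)+O_2(n^{-1/2})$. Solve this system using the deterministic inverse in Lemma 11(i). The left side of (18) equals $n^{-2}\sum_{i\in J}A_{ii}T_i+O(n^{-2})$, so (18) follows.

By direct expansion, the left side of (19) equals
$$\mathbb Eh_{kk}^2+\sum_{j\in J}\kappa_{kj}G^{(k)}_{jj}\tilde G^{(k)}_{jj}+2n^{-2}\operatorname{Tr}AG^{(k)}A\tilde G^{(k)}.$$
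Now use (14), Lemma 12 and (18). ∎

### 4.3 Proof of (a)

Let $\mathcal P$ be the real span of the functions $x\mapsto\operatorname{Im}\log(x-z)$ with $\operatorname{Im}z\ge2b^{1/4}$. Their derivatives are Poisson kernels.

The space $\mathcal P$ is dense in $\mathcal H$ for $\|\cdot\|_*$. Indeed, a continuous functional has the form $f\mapsto\int f'\phi$ with $\sup_k\|\phi\|_{L^2[k,k+1]}<\infty$. If it vanishes on $\mathcal P$, the Poisson integral of $\phi$ vanishes on an open set. Being harmonic, it vanishes identically, and so $\phi=0$.

Write $f\in\mathcal P$ as a finite sum $\sum_zc_z\log(x-z)$ over points $z$ and their conjugates. The Poisson formula for the bounded harmonic function $\operatorname{Im}m_{\mathbf i}$ gives
$$f[\mathbf i]=\sum_zc_z\,m_{\mathbf i}(z).\tag{20}$$
For such points $z,w$ we have $|D_i|S_{ij}\le1/(4n)$. So all the series below converge absolutely.

*The bound on $V_n$.* Subtracting the equations (1) at $z$ and $w$ gives
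$$\sum_{\mathbf i:\,i_1=i}S_{i_1i_2}\cdots S_{i_{p-1}i_p}\,m_{\mathbf i}(z)m_{\mathbf i}(w)=\big[(1-DS)^{-1}D\mathbf 1\big]_i=\frac{m_i(z)-m_i(w)}{z-w}=\int\frac{d\mu_i(x)}{(x-z)(x-w)}.$$
The case $z=w$ follows by continuity. By (A), $0\le\omega_{\mathbf i}\le\frac CnS_{i_1i_2}\cdots S_{i_{p-1}i_p}$. With (20), this shows that for $f\in\mathcal P$,
$$V_n(f,f)\le C\int f'^2\,d\mu\le C\|f\|_*^2 .$$
Each map $f\mapsto f[\mathbf i]$ is continuous on $\mathcal H$. By density and Fatou's lemma, $V_n(f,f)\le C\|f\|_*^2$ for all $f\in\mathcal H$.

*The CLT on $\mathcal P$.* Let $\mathbb E_k$ be conditional expectation given $(h_{ij})_{i,j\le k}$. Put $\ell(z)=\operatorname{Tr}\log(H-z)$. It differs from the same quantity for $H^{(k)}$ by
$$\log(-Q_k)=\log(-\bar Q_k)+Z_k/\bar Q_k+O\big(\min\{|Z_k|,|Z_k|^2\}\big).$$
The error is $O(|Z_k^\flat|^2+|Z_k^\sharp|)$. Conditioning on $H^{(k)}$ and using Lemma 12 gives $Z_k/\bar Q_k=-m_kZ_k+O_2(n^{-3/2})$.

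The operator $\mathbb E_k-\mathbb E_{k-1}$ annihilates functions of $H^{(k)}$. By (15) and the orthogonality of martingale differences,
$$\ell(z)-\mathbb E\ell(z)=\sum_k\xi_k(z)+o_2(1),\qquad\xi_k(z)=-m_k(z)\,\mathbb E_kZ_k(z).$$
The $\xi_k$ are martingale differences. By (15), $\sum_k\mathbb E\min\{|\xi_k|^2,|\xi_k|^4\}\to0$, so they satisfy Lindeberg's condition.

Take $J=[k-1]$ in Lemma 13. Then $\mathbb E_kZ_k(z)\,\mathbb E_kZ_k(w)=\mathbb E_k[Z_k\tilde Z_k]$, and (19) gives
$$\sum_k\mathbb E_{k-1}\,\xi_k(z)\xi_k(w)=\sum_kD_k\Big(\mathbb Eh_{kk}^2+\sum_{j<k}\kappa_{kj}D_j+2\tau_{k,[k-1]}\Big)+o_2(1).\tag{21}$$

Expand $\tau_{k,[k-1]}$ in a Neumann series. Then $\sum_kD_k\tau_{k,[k-1]}$ is the sum of
$$S_{i_1i_2}\cdots S_{i_pi_1}\,D_{i_1}\cdots D_{i_p}$$
over words of length $p\ge2$ whose first letter is strictly the largest. Words with a repeated letter contribute at most $\sum_pp^24^{-p}/n$ in total. A word with distinct letters has exactly one rotation that starts with its largest letter. Finally, $\kappa_{kj}+2S_{kj}^2=\operatorname{Var}(h_{kj}^2)$. Hence (21) equals
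$$\sum_{\mathbf i}\omega_{\mathbf i}\,m_{\mathbf i}(z)m_{\mathbf i}(w)+o_2(1).$$

By (20), for $f\in\mathcal P$ the variable $X_n(f)$ is, up to $o_2(1)$, a real martingale with conditional variance $V_n(f,f)+o_2(1)$. Apply the martingale CLT along subsequences on which the bounded sequence $V_n(f,f)$ converges. This proves both limits in (a) for $f\in\mathcal P$.

*Extension to $\mathcal H$.* Given $f\in\mathcal H$, choose $f_0\in\mathcal P$ with $\|f-f_0\|_*\le\varepsilon$. By Theorem 1 and the bound on $V_n$,
$$\|X_n(f)-X_n(f_0)\|_{L^2}+\big|V_n(f,f)^{1/2}-V_n(f_0,f_0)^{1/2}\big|\le C\varepsilon$$
for every $n$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

### 4.4 Proof of (b)

Fix $z=w$. Take $J=[n]\setminus\{k\}$, so that $\tilde H=H$. Write $\tau_k=\tau_{k,J}$, $\gamma_k=\mathbb EG_{kk}$, and
$$\Delta_k=Q_k+1/m_k=Z_k+O_2(1/n).$$
Iterating (16) gives
$$G_{kk}=m_k+m_k^2\Delta_k+m_k^3\Delta_k^2+O\big(\min\{|\Delta_k|^2,|\Delta_k|^3\}\big).$$
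The expected errors sum to $o(1)$. This follows from (15) and the bound $\sum_k\mathbb E|Z_k^\flat|^3\le(\sum_k\mathbb E|Z_k^\flat|^2)^{1/2}(\sum_k\mathbb E|Z_k^\flat|^4)^{1/2}$.

By (14), Lemma 12 and (18),
$$\begin{aligned}\mathbb E\Delta_k&=(S(\gamma-m))_k-\mathbb E\Big[G_{kk}\big(S_{kk}+n^{-1}h_k^TG^{(k)}AG^{(k)}h_k\big)\Big]\\&=(S(\gamma-m))_k-m_k(S_{kk}+\tau_k)+O(n^{-3/2}).\end{aligned}$$
Equation (19) gives $\mathbb E\Delta_k^2$ to the same accuracy. Hence
$$\big[(1-m^2S)(\gamma-m)\big]_k=m_k^3\Big(\mathbb Eh_{kk}^2-S_{kk}+\sum_{j\ne k}\kappa_{kj}m_j^2+\tau_k\Big)+\epsilon_k,\qquad\sum_k|\epsilon_k|\to0.\tag{22}$$

The vector $\xi=(1-DS)^{-1}DSe_k$ has entries $O(1/n)$. It satisfies $\xi_J=(1+\xi_k)(1-D_JS_J)^{-1}D_JS_{Jk}$. Therefore
$$S_{kk}+\tau_k=\big[S(1-m^2S)^{-1}\big]_{kk}+O(n^{-2}).$$

Differentiating (1) shows that the row vector $\mathbf 1^T(1-m^2S)^{-1}$ has entries $m_k'/m_k^2=1+(Sm')_k=O(1)$. Multiply (22) by this vector. For every nonreal $z$ we obtain
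$$\mathbb E\operatorname{Tr}G(z)-\sum_km_k(z)-\beta_n(z)\to0 .\tag{23}$$
By Lemmas 11 and 12, both $\beta_n(z)$ and the left side of (23) are bounded by $C(1+1/y)^C$, uniformly in $n$ and $z$.

Let $\tilde f$ be a compactly supported almost analytic extension of $f$, with $\bar\partial\tilde f$ vanishing to sufficiently high order on $\mathbb R$. Then $f(\lambda)=\frac1\pi\int\bar\partial\tilde f(z)(\lambda-z)^{-1}d^2z$. Integrate (23) against $\frac1\pi\bar\partial\tilde f$ and use dominated convergence. By Stokes' theorem, $\frac1\pi\int\bar\partial\tilde f\,\beta_n\,d^2z$ equals the boundary limit in (b). ∎

### 4.5 Proof of (c)

Latała's inequality [La] states that a matrix $X$ with independent centred entries satisfies
$$\mathbb E\|X\|\le C\Big(\max_i\big(\textstyle\sum_j\mathbb EX_{ij}^2\big)^{1/2}+\max_j\big(\sum_i\mathbb EX_{ij}^2\big)^{1/2}+\big(\sum_{i,j}\mathbb EX_{ij}^4\big)^{1/4}\Big).$$
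Applied to the triangular parts of $H$, it gives $\mathbb E\|H\|\le C_1(b)$.

By (17), with probability tending to one $H$ equals the matrix $H^\circ$ with entries $h_{ij}1\{|h_{ij}|\le\varepsilon_n\}$. So for large $n$, every median of $\|H^\circ\|$ is at most $4C_1$. The norm is a convex Lipschitz function of the entries. Talagrand's inequality therefore gives $\mathbb P(\|H^\circ\|>4C_1+1)\le4e^{-c/\varepsilon_n^2}\to0$. ∎

## 5. Proof of Corollary 3

Conditions (A) and (L) are immediate. Let $M$ be the block-constant matrix with entries $(\hat p_{ij}-p_{ij})/\sqrt n$, including the diagonal. Then $H-\hat H=M-\operatorname{diag}M$, and $\operatorname{rank}M\le K$.

On block $(k,l)$ we have $\mathbb EM_{ij}^2\le1/(nn_kn_l)$. Hence $\mathbb E\|M\|_F^2\le K^2/n$ and $\sum_i\mathbb E|M_{ii}|\le K/\sqrt n$. By Lidskii's inequality, $\sum_\alpha|\lambda_\alpha(\hat H)-\lambda_\alpha(H)|$ is at most the trace norm of $\hat H-H$. Thus
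$$\mathbb E|\operatorname{Tr}f(\hat H)-\operatorname{Tr}f(H)|\le\operatorname{Lip}(f)\,\frac{K^{3/2}+K}{\sqrt n}\to0 .\qquad∎$$
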